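\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kmpp}{\texorpdfstring{$k$-means\texttt{++}}{k-means++}}
\newcommand{\kmpipe}{\texorpdfstring{$k$-means$\|$}{k-means||}}

\title{Sharp Analysis of \kmpipe{} from a Single Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rozhoň (ICML 2020) that \kmpipe{} reaches a constant approximation in $O(\min(k,\log\gamma/\log\log\gamma))$ rounds, where $\gamma$ is the ratio of the optimal costs with one and with $k$ centers. Until the target cost is reached, the factors by which the rounds multiply the cost have a bounded sum, and the AM--GM inequality then bounds their product. The failure probability improves from $\exp(-\Omega(k^{0.1}))$ to $2\e^{-k}$. We also shorten the proof of the matching lower bound.
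\end{abstract}

\section{Introduction}

In the $k$-means problem we are given points $X$ in Euclidean space and look for a set $C$ of $k$ centers that makes
\[
\phi_X(C)=\sum_{x\in X}\min_{c\in C}\norm{x-c}^2
\]
as small as possible. The standard way to choose initial centers is \kmpp{} \citep{av}, which draws them one at a time and so reads the data $k$ times. The \kmpipe{} algorithm of \citet{bahmani} draws about $k$ candidates in each pass. The question is how many passes, or \emph{rounds}, it needs before the candidates cost only a constant times the optimum.

Let $\gamma$ be the optimal cost with one center divided by the optimal cost with $k$ centers. \citet{bahmani} showed that $O(\log\gamma)$ rounds are enough in expectation. The main theorem of \citet[Theorem~3]{rozhon} is that $O(\min(k,\log\gamma/\log\log\gamma))$ rounds are enough with probability $1-\exp(-\Omega(k^{0.1}))$, and the same paper gives a matching lower bound.

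\paragraph{Our contribution} We give a simpler proof of this main theorem. We attach to round $t$ a number $\rho_t$, the share of the sampling weight that the round spends on optimal clusters that it fails to hit. Two facts about these numbers are all we need.
\begin{itemize}
\item While the cost exceeds ten times the optimum, round $t$ multiplies it by at most $8\rho_t$ (Lemma~\ref{lem:step}).
\item With probability at least $1-\e^{-k}$, the sum of $\rho_t$ over \emph{all} rounds is at most $4$ (Proposition~\ref{prop:sum}).
\end{itemize}
By AM--GM, $T$ such rounds multiply the cost by at most $(32/T)^T$, which drops below $1/\gamma$ at $T=O(\log\gamma/\log\log\gamma)$. The $O(k)$ bound comes from the same sum. The full statement is Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Along the way, Section~\ref{sec:warm} recovers the $O(\log\gamma)$ bound in expectation, and Section~\ref{sec:lower} reproves the lower bound by a first-moment argument.

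The only earlier proof of the sharp bound that we know is Rozhoň's. It shows that every round either settles many clusters or removes most of the cost. To do so it sorts the clusters into light, heavy and massive ones using thresholds that depend on $\gamma$, and treats three cases with Chernoff bounds, one of them through a stochastic domination argument. It also imports the $D^2$-sampling lemma of \citet{av}. The tradeoff between the number of clusters and their cost is Rozhoň's idea, and it drives our proof too. What we add is that summing it over the whole run removes the thresholds, the cases and the union bound over rounds. We use no result from the clustering literature.

\section{Background and Notation}

The input $X\subset\mathbb{R}^d$ is a finite multiset, and repeated points count as different elements. For nonempty $A\subseteq X$, let $\mu_A$ be its mean and let $\phi_A(C)=\sum_{x\in A}\min_{c\in C}\norm{x-c}^2$. We omit braces around singletons. Expanding the squares gives, for every $c\in\mathbb{R}^d$,
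\begin{equation}\label{eq:mean}
\phi_A(c)=\phi_A(\mu_A)+|A|\,\norm{c-\mu_A}^2 .
\end{equation}
Fix an optimal solution, of cost $\phi^*$. It partitions $X$ into at most $k$ nonempty \emph{optimal clusters} $A$, and $\sum_A\phi_A(\mu_A)\le\phi^*$ by \eqref{eq:mean}. Put $V=\phi_X(\mu_X)$ and $\gamma=V/\phi^*$, with $\gamma=\infty$ if $\phi^*=0$. For bounded $\gamma$, the expressions $O(\log\gamma)$ and $O(\log\gamma/\log\log\gamma)$ mean $O(1)$.

\subsection{\kmpp{} Algorithm}

The first center of \kmpp{} is a uniform point of $X$. Given the current centers $C$, the next one equals $x$ with probability $\phi_x(C)/\phi_X(C)$, a rule known as $D^2$-sampling. After $k$ draws the expected cost is $O(\log k)\,\phi^*$ \citep{av}.

\subsection{\kmpipe{} Algorithm}

The overseeding stage of \kmpipe{} has a sampling factor $\ell>0$. We write $C_t$ for its centers after $t$ rounds and $\Phi_t=\phi_X(C_t)$ for their cost. It runs as follows.
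\begin{enumerate}
\item Let $C_0$ consist of one uniform point of $X$.
\item In round $t=1,2,\dots$, sample every $x\in X$ independently with probability $\min(1,\ell\phi_x(C_{t-1})/\Phi_{t-1})$. Add the sampled points to $C_{t-1}$ to obtain $C_t$.
\end{enumerate}
We read $0/0$ as $0$, so nothing happens once the cost is zero. A second stage reduces the candidates to $k$ centers by weighted \kmpp{}. Like the theorems that we reprove, all our statements concern the overseeding stage.

The cost of any set of points can only decrease with $t$. For $B\subseteq X$, define its \emph{weight} in round $t$ by
\[
h_t(B)=\ell\,\phi_B(C_{t-1})/\Phi_{t-1}.
\]
Multiplying the inequality $1-\min(1,p)\le\e^{-p}$ over the points of $B$ gives
\begin{equation}\label{eq:miss}
\P(\text{round $t$ samples no point of $B$}\mid C_0,\dots,C_{t-1})\le\e^{-h_t(B)} .
\end{equation}

The basic guarantee is due to \citet{bahmani}; see also \citet[Theorem~1]{rozhon}. We prove it with the following constants.

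\begin{theorem}\label{thm:exp}
If $\ell\ge k$, then $\E[\Phi_{8j}]\le10\phi^*+2^{1-j}V$ for every integer $j\ge0$. Thus $O(\log\gamma)$ rounds give expected cost $O(\phi^*)$.
\end{theorem}

\subsection{Other Related Work}

For $\ell\ge k$, \citet{bachem} bound the expected cost after $T$ rounds by $26\phi^*+2(k/(\e\ell))^TV$, and \citet{mrs} lower the $26$ to $8$. These constants are better than ours for small $T$. For $\ell=k$, however, the decay is geometric and yields only $O(\log\gamma)$ rounds. Recent sharp analyses such as that of \citet{kn} concern sequential $D^2$-sampling.

Several of our tools are borrowed. \citet{adk} observed that the points near the mean of an expensive cluster carry a constant fraction of its cost, and Lemma~\ref{lem:core} is a form of their observation. They also track the number of expensive clusters with a supermartingale, for sequential sampling. Bounding a product of ratios through their sum is a familiar device, used for example in the analysis of Newton's method by \citet{radzik}. The instance in Section~\ref{sec:lower} is Rozhoň's with different parameters, and his lower bound in turn extends one of \citet{bachem}.

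\section{Warm-up: a First-Moment Analysis}\label{sec:warm}

We replace each cluster by a fixed target inside it. After that, the only thing to record about a cluster is whether its target contains a center.

\begin{definition}[Core]
The \emph{core} of a nonempty set $A\subseteq X$ is
\[
B=\{y\in A:\ |A|\,\norm{y-\mu_A}^2\le2\phi_A(\mu_A)\}.
\]
\end{definition}

\begin{lemma}\label{lem:core}
Let $B$ be the core of $A$ and let $C$ be a nonempty set of centers. Then
\[
\phi_A(C)\le5\phi_A(\mu_A)+4\phi_B(C),
\]
and the last term can be dropped if $C$ contains a point of $B$.
\end{lemma}

\begin{proof}
Let $y$ be a point of $B$ of least cost, and let $c\in C$ be its nearest center. By \eqref{eq:mean} and $\norm{c-\mu_A}^2\le2\norm{y-\mu_A}^2+2\norm{c-y}^2$,
\[
\phi_A(C)\le\phi_A(c)\le5\phi_A(\mu_A)+2|A|\,\phi_y(C).
\]
Markov's inequality gives $|B|\ge|A|/2$, so $|A|\,\phi_y(C)\le2\phi_B(C)$. If $C$ meets $B$, then $\phi_y(C)=0$.
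\end{proof}

Let $U_t$ be the family of cores of optimal clusters that contain no point of $C_t$. These cores are pairwise disjoint, $|U_0|\le k$, and $U_t\subseteq U_{t-1}$. Define
\[
\rho_t=\frac1\ell\sum_{B\in U_t}h_t(B)=\frac{1}{\Phi_{t-1}}\sum_{B\in U_t}\phi_B(C_{t-1}).
\]
The sum runs over the cores that are still missed \emph{after} round $t$, but uses their costs from \emph{before} it.

\begin{lemma}\label{lem:step}
In every round, $\Phi_t\le5\phi^*+4\rho_t\Phi_{t-1}$. If $U_t=U_{t-1}$, then also $\Phi_{t-1}\le5\phi^*+4\rho_t\Phi_{t-1}$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:core} over the optimal clusters gives $\Phi_s\le5\phi^*+4\sum_{B\in U_s}\phi_B(C_s)$ for every $s$. For the first claim take $s=t$ and use $\phi_B(C_t)\le\phi_B(C_{t-1})$. For the second take $s=t-1$.
\end{proof}

It remains to bound the numbers $\rho_t$. Their expectations already give Theorem~\ref{thm:exp}. The next proof is not needed for the sharp bound.

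\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Condition on the run before round $t$. If a core in $U_{t-1}$ has weight $h$ and is missed with probability $q$, then $qh\le q(\e^h-1)\le1-q$ by \eqref{eq:miss}. Summing over $U_{t-1}$ shows that the expectation of $\ell\rho_t$ is at most the expected number of cores first hit in round $t$. There are at most $k$ cores, so for every $s$,
\[
\E[\rho_{s+1}+\dots+\rho_{s+8}\mid C_0,\dots,C_s]\le k/\ell\le1 .
\]
By Lemma~\ref{lem:step}, $\Phi_{s+8}\le\Phi_t\le5\phi^*+4\rho_t\Phi_s$ for $t=s+1,\dots,s+8$. Averaging over these $t$ and taking expectations gives $\E[\Phi_{s+8}]\le5\phi^*+\E[\Phi_s]/2$. Finally, averaging \eqref{eq:mean} over $c\in X$, with $A=X$, gives $\E[\Phi_0]=2V$. The claim follows by induction on $j$.
\end{proof}

\section{Sharp Analysis of \kmpipe: Upper Bound}\label{sec:upper}

\paragraph{Intuition} By \eqref{eq:miss}, a core typically absorbs only a constant amount of weight before the round that hits it, however that weight is spread over time. The total absorbed by all cores is $\ell\sum_t\rho_t$, so this quantity should be $O(k)$. We prove so by paying a factor of $2$ for each core that has not been hit yet.

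\begin{proposition}\label{prop:sum}
With probability at least $1-\e^{-k}$ we have $\sum_{t\ge1}\rho_t\le4k/\ell$.
\end{proposition}

\begin{proof}
Let $M_t=2^{|U_t|}\exp\bigl(\frac\ell2(\rho_1+\dots+\rho_t)\bigr)$. Then $M_t/M_{t-1}=\prod_{B\in U_{t-1}}Z_B$, where $Z_B=\e^{h_t(B)/2}$ if round $t$ misses $B$, and $Z_B=1/2$ otherwise. Condition on the run before round $t$. The $Z_B$ are independent because the cores are disjoint. With $u=\e^{-h_t(B)/2}\le1$, the core $B$ is missed with probability at most $u^2$ by \eqref{eq:miss}, so
\[
\E[Z_B]\le\frac12+u^2\Bigl(\frac1u-\frac12\Bigr)=1-\frac{(1-u)^2}{2}\le1 .
\]
Hence $\E[M_t]\le\E[M_0]\le2^k$ for all $t$, and monotone convergence gives $\E\bigl[\exp(\frac\ell2\sum_{t\ge1}\rho_t)\bigr]\le2^k$. By Markov's inequality, the sum exceeds $4k/\ell$ with probability at most $2^k\e^{-2k}\le\e^{-k}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\ell\ge k$. With probability at least $1-2\e^{-k}$, both of the following hold:
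\begin{enumerate}
\item[(a)] $\displaystyle\Phi_{T+8}\le10\max\Bigl\{\phi^*,\ \Bigl(\frac{32k}{\ell T}\Bigr)^TV\Bigr\}$ for every integer $T\ge1$;
\item[(b)] $\Phi_{k+32}\le10\phi^*$.
\end{enumerate}
In particular, with this probability the cost is at most $10\phi^*$ after $O(\min(k,\log\gamma/\log\log\gamma))$ rounds.
\end{theorem}

\begin{proof}
The first eight rounds guard against a poor first center. Apply Lemma~\ref{lem:core} to $A=X$, with core $B$. If $\Phi_{t-1}>10V$, it gives $\phi_B(C_{t-1})\ge\Phi_{t-1}/8$. Round $t$ then misses $B$ with probability at most $\e^{-\ell/8}$ by \eqref{eq:miss}, and if it hits $B$, then $\Phi_t\le5V$. Thus $\P(\Phi_8>10V)\le\e^{-\ell}\le\e^{-k}$. Together with Proposition~\ref{prop:sum}, with probability at least $1-2\e^{-k}$ we have
\[
\Phi_8\le10V\qquad\text{and}\qquad\sum_{t\ge1}\rho_t\le\frac{4k}{\ell}\le4 .
\]
We deduce (a) and (b) from these two inequalities.

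(a) Suppose that $\Phi_{T+8}>10\phi^*$. For $t\le T+8$ we have $5\phi^*<\Phi_t/2$, so Lemma~\ref{lem:step} gives $\Phi_t\le8\rho_t\Phi_{t-1}$. By AM--GM,
\[
\Phi_{T+8}\le\Phi_8\prod_{t=9}^{T+8}8\rho_t\le\Phi_8\Bigl(\frac8T\sum_{t=9}^{T+8}\rho_t\Bigr)^T\le10V\Bigl(\frac{32k}{\ell T}\Bigr)^T .
\]

(b) Suppose that $\Phi_{k+32}>10\phi^*$. Since $|U_0|\le k$, at least $32$ of the first $k+32$ rounds have $U_t=U_{t-1}$. In each of them $5\phi^*<\Phi_{t-1}/2$, so the second claim of Lemma~\ref{lem:step} gives $\rho_t>1/8$. Then $\sum_t\rho_t>4$, a contradiction.

For the last statement, (a) gives cost at most $10\phi^*$ once $(T/32)^T\ge\gamma$. For large finite $\gamma$ this holds at $T=\lceil2\ln\gamma/\ln\ln\gamma\rceil$, because then $T/32\ge\sqrt{\ln\gamma}$. For bounded $\gamma$ it holds at a constant $T$. The bound $O(k)$ is (b).
\end{proof}

\section{Sharp Analysis of \kmpipe: Lower Bound}\label{sec:lower}

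Suppose that $\ell=k$, that $\phi^*=0$, and that distinct locations in $X$ are at distance at least $1$. Every positive value of $\Phi_t$ is then at least $1$, so by Theorem~\ref{thm:upper}(a) the cost reaches zero within $O(\log V/\log\log V)$ rounds, with probability at least $1-2\e^{-k}$. \citet[Theorem~4]{rozhon} showed that this is tight when $k$ lies between $\Omega(\log^{10}V)$ and $O(V^{0.9})$. His proof is an induction over the rounds with Chernoff bounds. We show that Markov's inequality suffices, and that it covers a slightly wider range of $k$.

\begin{theorem}\label{thm:lower}
Fix $0<\eps<1$ and a function $f$ with $f(v)=\Omega(\log v)$ and $f(v)=O(v^{0.9})$. For all large $v$, and $\ell=k=\lceil f(v)\rceil$, there is a multiset $X$ of $\Theta(k)$ points with $V=v$, $\phi^*=0$, and distinct locations at distance at least $1$, on which \kmpipe{} needs $\Omega(\log v/\log\log v)$ rounds to reach cost zero, with probability at least $1-\eps$.
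\end{theorem}

\begin{proof}
Put
\[
T=\Bigl\lfloor\frac{\ln v}{40\ln\ln v}\Bigr\rfloor,\qquad m=\Bigl\lfloor\frac{k-1}{T}\Bigr\rfloor,\qquad L=1+\frac{16T^2}{\eps}.
\]
For large $v$ we have $1\le T<k$, so $m\ge1$ and $k\le T(m+1)\le2Tm$. Also $L\le\ln^3v$, so $kL^T\le kv^{3/40}\le v$.

Take $Tm$ mutually orthogonal vectors, split into \emph{levels} $1,\dots,T$ of $m$ vectors each, where those of level $i$ have squared norm $L^{T-i}$. Add $\lceil2k/\eps\rceil$ copies of the origin. There are at most $k$ locations, so $\phi^*=0$, and they are at distance at least $1$ from each other. Moreover $0<V\le\phi_X(0)\le kL^T\le v$. A dilation by a factor of at least $1$ therefore makes $V=v$. It does not change the sampling probabilities, so we analyze the undilated instance.

The first center is at the origin with probability at least $1-\eps/2$, and we condition on this. By orthogonality, the cost of a point then equals its squared norm until the point is sampled. Call level $i$ \emph{depleted} if more than $m/2$ of its points are sampled before round $i$. If level $s$ is not depleted, which is decided before round $s$, then $\Phi_{s-1}\ge\frac m2L^{T-s}$. In that case round $s$ samples a given point of a level $i>s$ with probability at most
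\[
\frac{kL^{T-i}}{\frac m2L^{T-s}}\le4T\,L^{s-i}.
\]
Let $N_i$ count the points of level $i$ sampled in those rounds $s<i$ for which level $s$ is not depleted. Summing the geometric series gives $\E[N_i]\le4Tm/(L-1)$. If $i$ is the smallest index of a depleted level, then $N_i>m/2$. By Markov's inequality and a union bound over $i$, some level is depleted with probability at most $8T^2/(L-1)=\eps/2$. Otherwise level $T$ still has an unsampled point after $T-1$ rounds, and $\Phi_{T-1}>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Aggarwal et~al.(2009)]{adk}
A.~Aggarwal, A.~Deshpande, and R.~Kannan.
Adaptive sampling for $k$-means clustering.
In \emph{APPROX/RANDOM}, LNCS 5687, pages 15--28, 2009.

\bibitem[Arthur and Vassilvitskii(2007)]{av}
D.~Arthur and S.~Vassilvitskii.
$k$-means++: The advantages of careful seeding.
In \emph{SODA}, pages 1027--1035, 2007.

\bibitem[Bachem et~al.(2017)]{bachem}
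O.~Bachem, M.~Lucic, and A.~Krause.
Distributed and provably good seedings for $k$-means in constant rounds.
In \emph{ICML}, PMLR 70, pages 292--300, 2017.

\bibitem[Bahmani et~al.(2012)]{bahmani}
B.~Bahmani, B.~Moseley, A.~Vattani, R.~Kumar, and S.~Vassilvitskii.
Scalable $k$-means++.
\emph{Proceedings of the VLDB Endowment}, 5(7):622--633, 2012.

\bibitem[Kaplan and Naori(2026)]{kn}
H.~Kaplan and D.~Naori.
Tight bounds for $k$-median++ and improved bounds for $k$-means++.
arXiv:2611.18544, 2026.

\bibitem[Makarychev et~al.(2020)]{mrs}
K.~Makarychev, A.~Reddy, and L.~Shan.
Improved guarantees for $k$-means++ and $k$-means++ parallel.
In \emph{NeurIPS}, 2020. arXiv:2010.14487.

\bibitem[Radzik(1992)]{radzik}
T.~Radzik.
Newton's method for fractional combinatorial optimization.
In \emph{FOCS}, 1992.

\bibitem[Rozhoň(2020)]{rozhon}
V.~Rozhoň.
Simple and sharp analysis of $k$-means$\|$.
In \emph{ICML}, PMLR 119, pages 8266--8275, 2020. arXiv:2003.02518.

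\end{thebibliography}

\end{document}
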